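\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A vector generalized sine-Gordon equation: integrable discretizations, Lax pairs and regular soliton solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the generalized sine-Gordon (gsG) equation $u_{tx}=(1+\nu\partial_x^2)\sin u$, $\nu=\pm1$, to any number of components, and construct fully discrete and semi-discrete analogues of the extension. All three systems have Lax pairs. With one component they become the gsG equation and its discretizations by Sheng, Feng and Yu, so both questions left open by those authors are answered. The fully discrete system is an explicit scheme with infinitely many local conservation laws. For characteristic data it converges with second order to any smooth solution, whatever the ratio of the step sizes. We give $N$-soliton solutions in determinant form and prove that they are real and free of poles for both signs of $\nu$. Scaling limits lead to the vector sine-Gordon equation, the multi-component short pulse equation and their discrete analogues.
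\end{abstract}

\section{Introduction}
The subject of this paper is the $n$-component system
\begin{align}
\left(\frac{\bv_x}{\beta}\right)_t=(1+\nu\partial_x^2)\bv,\qquad \beta^2+\bv\cdot\bv=1,\label{vgsg}
\end{align}
where $\bv(x,t)\in\mathbb R^n$, $\beta(x,t)\in\mathbb R$ and $\nu=\pm1$. We call it the vector generalized sine-Gordon equation. For $n=1$ and $(\beta,\bv)=(\cos u,\sin u)$ it is the gsG equation
\begin{align}
u_{tx}=(1+\nu\partial_x^2)\sin u\label{gsg}
\end{align}
of Rabelo \cite{Rabelo} and Fokas \cite{Fokas}. Lenells and Fokas developed inverse scattering for \eqref{gsg} with $\nu=-1$ \cite{LF}. Matsuno found the multisoliton solutions for both signs, together with the limits to the sine-Gordon (sG) and short pulse (SP) equations \cite{Mat}.

Semi-discrete and fully discrete analogues of \eqref{gsg} were obtained by Feng, Sheng and Yu with the bilinear method \cite{FSY,SFY}. Two problems are posed at the end of \cite{SFY}: to find Lax pairs for these lattice equations, and to find a multi-component gsG equation. The first is still listed as future work in the December 2026 preprint \cite{2CH}, and we know of no solution of the second.

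More is known about the two limiting equations. The vector sG equation goes back to Pohlmeyer and Rehren \cite{PR}. It was discretized by Tsuchida \cite{Tsu} and by Mikhailov, Papamikos and Wang \cite{MPW2}, who also constructed its solitons \cite{MPW1}. The multi-component SP equation is due to Matsuno \cite{MatSP}. It was semi-discretized in \cite{FMO2}, and Hori et al.\ recently gave a full discretization with Pfaffian solutions \cite{Hori}.

We solve both problems of \cite{SFY} with one lattice system, \eqref{d1}--\eqref{d3} below. For every $n$ and both signs of $\nu$, this system
\begin{itemize}
\item has a Lax pair (Theorem \ref{th-lax}), and contains the fully discrete equations of \cite{SFY} when $n=1$ (Theorem \ref{th-scalar});
\item converges with second order to arbitrary smooth solutions (Theorem \ref{th-conv});
\item has infinitely many independent local conservation laws (Theorem \ref{th-cons});
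\item has real $N$-soliton solutions without poles (Theorem \ref{th-sol}).
\end{itemize}
To our knowledge the Lax pair, the convergence theorem and the conservation laws are new even for the scalar lattice equations.

Several ideas are borrowed. For $\nu=-1$ the construction was suggested by the discrete $\sigma$-model, that is, by Moutard nets in a quadric and their description by Clifford algebras \cite{Schief,BS,HSS}. We do not claim that model as new. What we add is that a horospherical coordinate serves as the hodograph variable of the gsG equation, and that a different real form gives $\nu=1$. The two potentials in Section \ref{sec5} are a lattice version of the T-duality in \cite{RTW}. The residue arguments follow the method of rational Baker--Akhiezer functions \cite{DKMM}. The conservation laws come from a Riccati expansion as in \cite{ZCS}, and the stability estimate is of the type used in \cite{BMS}.

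Section \ref{sec2} treats the continuous equation, Section \ref{sec3} the fully discrete one and Section \ref{sec4} the semi-discrete one. Soliton solutions of all three are constructed in Section \ref{sec5}, and Section \ref{sec6} concludes. Two proofs are placed in the appendices.

\section{The vector gsG equation}\label{sec2}
\subsection{Notation and Lax pair}
Put $\kappa=1$ if $\nu=-1$ and $\kappa=\ii$ if $\nu=1$, so that $\kappa^2=-\nu$. The symbols $\cos_\nu,\sin_\nu,\tan_\nu$ denote the circular functions if $\nu=1$ and the hyperbolic functions if $\nu=-1$. Thus $e^{\kappa\theta}=\cos_\nu\theta+\kappa\sin_\nu\theta$.

The dot product is extended bilinearly to $\mathbb C^n$, and $\bv^2=\bv\cdot\bv$. In the Lax matrices, vectors are regarded as elements of the Clifford algebra, in which
\[
\bv\bw+\bw\bv=2\,\bv\cdot\bw .
\]
For $n=1$ they may be regarded as numbers. We write \eqref{vgsg} in a form that allows zeros of $\beta$:
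\begin{align}
\bv_x=\beta\bq,\qquad \beta_x=-\bv\cdot\bq,\qquad \bq_t=\bv+\nu(\beta\bq)_x,\label{sys}
\end{align}
always with $\beta^2+\bv^2=1$.

\begin{prop}\label{p-lax}
Equations \eqref{sys} are equivalent to the compatibility, for all $\lambda\ne0$, of $\Phi_x=U\Phi$ and $\Phi_t=(V+\nu\beta U)\Phi$, where
\begin{align}
U=\frac12\begin{pmatrix}\kappa\lambda&(\lambda+1)\bq\\(\lambda-1)\bq&-\kappa\lambda\end{pmatrix},\qquad
V=\frac1{2\kappa\lambda}\begin{pmatrix}\beta&-(\lambda+1)\bv\\(\lambda-1)\bv&-\beta\end{pmatrix}.\label{UV}
\end{align}
\end{prop}
\begin{proof}
The diagonal and off-diagonal entries of $U_t-(V+\nu\beta U)_x+UV-VU$ are, respectively,
\[
\pm\frac{\lambda^2-1}{2\kappa\lambda}(\beta_x+\bv\cdot\bq),\qquad
\frac{\lambda\pm1}{2}\left(\bq_t-\nu(\beta\bq)_x-\bv\pm\frac{\bv_x-\beta\bq}{\kappa\lambda}\right),
\]
with the upper signs in the first row.
\end{proof}

\subsection{The hodograph transformation}
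Let $r=\sqrt{1-\nu\bq^2}$, assuming $\bq^2<1$ if $\nu=1$. By \eqref{sys},
\[
rr_t=-\nu\,\bq\cdot\bq_t=\nu\beta_xr^2+\nu\beta rr_x,
\]
that is, $r_t=\nu(\beta r)_x$. We may therefore define $(y,\tau)$ by
\[
\dif y=r\,\dif x+\nu\beta r\,\dif t,\qquad \dif\tau=\dif t .
\]
Then $x_y=1/r$ and $x_\tau=-\nu\beta$. With $\bw=x_y\bq$, system \eqref{sys} becomes
\begin{align}
\bw_\tau=x_y\bv,\qquad \bv_y=-\nu x_\tau\bw,\qquad x_{y\tau}=\nu\,\bw\cdot\bv,\label{hod}
\end{align}
and we have
\begin{align}
x_y^2-\nu\bw^2=1,\qquad x_\tau^2+\bv^2=1.\label{hodint}
\end{align}
Conversely, a solution of \eqref{hod}--\eqref{hodint} solves \eqref{sys} wherever $x_y\neq0$. Loop solitons are smooth solutions of \eqref{hod} on which $x_y$ changes sign.

\subsection{Reduction to the vector sG and multi-component SP equations}
Put $X=\epsilon x$ and $T=t/\epsilon$ in \eqref{vgsg}. As $\epsilon\to0$ we obtain the vector sG equation $(\bv_X/\beta)_T=\bv$.

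Next put $\bv=\epsilon\bu$, $X=(x+\nu t)/\epsilon$ and $T=\epsilon t$, with $\beta>0$. Since $1/\beta=1+\epsilon^2\bu^2/2+O(\epsilon^4)$, the terms of order $\epsilon^{-1}$ cancel. Those of order $\epsilon$ give the multi-component SP equation
\begin{align}
\bu_{XT}=\bu-\frac\nu2(\bu^2\,\bu_X)_X.\label{msp}
\end{align}

\section{Integrable full discretization of the vector gsG equation}\label{sec3}
For a function $F=F_k^l$ on $\mathbb Z^2$ we write $\tilde F=F_{k+1}^l$ and $\hat F=F_k^{l+1}$. The unknowns are the mesh point $x_k^l$, a vector $\bw_k^l$ on the edge from $(k,l)$ to $(k+1,l)$, and a vector $\bv_k^l$ on the edge from $(k,l)$ to $(k,l+1)$. Set
\begin{gather*}
\xi=\frac{\tilde x-x}2,\qquad \eta=\frac{\hat x-x}2,\\
A=\frac{\hat\xi+\xi}2,\qquad B=\frac{\tilde\eta+\eta}2,\qquad C=\frac{\hat\xi-\xi}2=\frac{\tilde\eta-\eta}2 .
\end{gather*}
The fully discrete vector gsG equation is
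\begin{align}
\cos_\nu B\;(\hat\bw-\bw)&=\sin_\nu A\;(\tilde\bv+\bv),\label{d1}\\
\cos_\nu A\;(\tilde\bv-\bv)&=-\nu\sin_\nu B\;(\hat\bw+\bw),\label{d2}\\
2\cos_\nu A\,\cos_\nu B\,\sin_\nu 2C&=\nu\,(\hat\bw+\bw)\cdot(\tilde\bv+\bv).\label{d3}
\end{align}
A cell is called \emph{regular} if $\cos_\nu A\,\cos_\nu B\,\cos_\nu C\,\cos_\nu(A-B)\ne0$. For real fields this always holds if $\nu=-1$. If $\nu=1$, it holds as soon as $|\xi|,|\eta|<\pi/4$ on the four edges.

The step sizes $a,b\in(0,1)$ do not occur in \eqref{d1}--\eqref{d3}. They will enter through the values of two first integrals, by means of the numbers $\chi_a,\chi_b$ defined, with principal values, by
\[
\tan_\nu\chi_a=a,\qquad \tan_\nu\chi_b=b .
\]
The vacuum solution is $x=2k\chi_a-2\nu l\chi_b$, $\bw=\bv=0$.

\subsection{The Lax pair}
\begin{theorem}\label{th-lax}
Let
\begin{align}
L&=\begin{pmatrix}\cos_\nu\xi+\kappa\lambda\sin_\nu\xi&(\lambda+1)\bw\\(\lambda-1)\bw&\cos_\nu\xi-\kappa\lambda\sin_\nu\xi\end{pmatrix},\label{L}\\
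M&=\begin{pmatrix}\lambda\cos_\nu\eta+\kappa\sin_\nu\eta&-(\lambda+1)\bv/\kappa\\(\lambda-1)\bv/\kappa&\lambda\cos_\nu\eta-\kappa\sin_\nu\eta\end{pmatrix}.\label{M}
\end{align}
On a regular cell, \eqref{d1}--\eqref{d3} hold if and only if $\hat LM=\tilde ML$ for all $\lambda$. This is the compatibility condition of $\tilde\Phi=L\Phi$ and $\hat\Phi=M\Phi$. In that case
\begin{align}
I=\sin_\nu^2\xi-\nu\bw^2,\qquad J=\sin_\nu^2\eta+\bv^2\label{IJ}
\end{align}
satisfy $\hat I=I$ and $\tilde J=J$.
\end{theorem}
\begin{proof}
The substitution
\begin{align}
(x,\bw,\bv)\mapsto(\kappa x,\bw,\bv/\kappa)\label{sub}
\end{align}
turns the equations and the matrices into those for $\nu=-1$, and multiplies $I$ and $J$ by $\kappa^2$. It is therefore enough to treat $\nu=-1$ with complex fields. Put $z=(1-\lambda)/(1+\lambda)$. After multiplication by $1+z$ the matrices are
\begin{align}
L=\begin{pmatrix}e^\xi+ze^{-\xi}&2\bw\\-2z\bw&e^{-\xi}+ze^\xi\end{pmatrix},\quad
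M=\begin{pmatrix}e^\eta-ze^{-\eta}&-2\bv\\-2z\bv&e^{-\eta}-ze^\eta\end{pmatrix}.\label{LMz}
\end{align}
Using $\xi=A-C$, $\hat\xi=A+C$, $\eta=B-C$ and $\tilde\eta=B+C$, we find
\[
\hat LM-\tilde ML=\begin{pmatrix}-4z\mathcal E_0&2e^C\mathcal E_--2ze^{-C}\mathcal E_+\\-2ze^{-C}\mathcal E_++2z^2e^C\mathcal E_-&4z\mathcal E_0\end{pmatrix},
\]
where
\begin{align}
\mathcal E_+&=e^B\hat\bw-e^{-B}\bw-e^A\tilde\bv+e^{-A}\bv,\notag\\
\mathcal E_-&=e^{-B}\hat\bw-e^{B}\bw+e^{-A}\tilde\bv-e^{A}\bv,\label{E}\\
\mathcal E_0&=\cosh(A-B)\sinh2C+\hat\bw\bv+\tilde\bv\bw .\notag
\end{align}
The equations $\mathcal E_++\mathcal E_-=0$ and $\mathcal E_+-\mathcal E_-=0$ are \eqref{d1} and \eqref{d2}. Assume that they hold, and put
\[
\mathcal E=2\cosh A\cosh B\sinh2C+(\hat\bw+\bw)\cdot(\tilde\bv+\bv),
\]
so that \eqref{d3} reads $\mathcal E=0$.

Let $\bw_*=(\hat\bw+\bw)/2$, $\bv_*=(\tilde\bv+\bv)/2$, $f=\sinh A/\cosh B$ and $g=\sinh B/\cosh A$. Then
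\begin{align*}
\hat\bw\bv+\tilde\bv\bw&=(\bw_*+f\bv_*)(\bv_*-g\bw_*)+(\bv_*+g\bw_*)(\bw_*-f\bv_*)\\
&=2(1-fg)\,\bw_*\cdot\bv_* .
\end{align*}
Hence $2\cosh A\cosh B\;\mathcal E_0=\cosh(A-B)\,\mathcal E$, which proves the equivalence.

Finally, $\sinh^2\hat\xi-\sinh^2\xi=\sinh2A\sinh2C$, and similarly for $\eta$. So \eqref{d1} and \eqref{d2} give, on any cell,
\begin{align}
\cosh B\,(\hat I-I)=\sinh A\;\mathcal E,\qquad \cosh A\,(\tilde J-J)=\sinh B\;\mathcal E.\label{IE}
\end{align}
The last assertion follows.
\end{proof}

\begin{remark}\label{r-form}
Positivity of the dot product was not used. Proposition \ref{p-lax} and Theorems \ref{th-lax} and \ref{th-semi} hold for any symmetric bilinear form. They thus cover couplings $\sum c_{ij}v_iv_j$ of any signature and, through $\mathbb C^m=\mathbb R^{2m}$, complex-valued versions of \eqref{vgsg}.
\end{remark}

\subsection{A Lax pair for the scalar fully discrete gsG equation}
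We first restate the equations of \cite[Theorems 3.1 and 3.2]{SFY}. They involve a parameter $c$ (called $\lambda$ there when $\nu=1$), but only through $a/c$ and $bc$, so we set $c=1$. Denote the mesh variable of \cite{SFY} by $X_k^l$, and put
\begin{gather*}
x=X+2k(\chi_a-a)-2\nu l(\chi_b-b),\qquad K_a=\cos_\nu\chi_a,\qquad K_b=\sin_\nu\chi_b,\\
\Sigma=\frac{\hat{\tilde u}+\tilde u+\hat u+u}4,\qquad D=\frac{\hat{\tilde u}+\tilde u-\hat u-u}4,\qquad E=\frac{\hat{\tilde u}-\tilde u-\hat u+u}4 .
\end{gather*}
For either sign of $\nu$, the two equations of \cite{SFY} then read
\begin{align}
K_a\cos_\nu B\,\sin E&=K_b\sin_\nu A\,\sin\Sigma,\label{s1}\\
\sin_\nu2B\,\sin_\nu2C&=-K_b^2\sin2\Sigma\,\sin2D.\label{s2}
\end{align}
They come with two conserved quantities of prescribed values. Those two conditions are the squares of the edge relations
\begin{align}
\cos_\nu\xi=K_a\cos\frac{\tilde u-u}2,\qquad \sin_\nu\eta=-\nu K_b\cos\frac{\hat u+u}2,\label{edge}
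\end{align}
in which we have taken the signs of the vacuum $u=0$.

\begin{theorem}\label{th-scalar}
Suppose that \eqref{edge} holds on the edges of a regular cell. Let $n=1$ and
\[
\bw=K_a\sin\frac{\tilde u-u}2,\qquad \bv=K_b\sin\frac{\hat u+u}2 .
\]
Then \eqref{s1}--\eqref{s2} is equivalent to \eqref{d1}--\eqref{d3}. Consequently \eqref{L}--\eqref{M} is a $2\times2$ Lax pair for the fully discrete gsG equation \eqref{s1}--\eqref{edge}.
\end{theorem}
\begin{proof}
Adding and subtracting \eqref{edge} on opposite edges gives
\begin{align}
\cos_\nu A\cos_\nu C&=K_a\cos D\cos E,\label{e1}\\
\sin_\nu B\cos_\nu C&=-\nu K_b\cos\Sigma\cos D,\label{e2}\\
\cos_\nu B\sin_\nu C&=\nu K_b\sin\Sigma\sin D.\label{e3}
\end{align}
In the same way,
\begin{align*}
\hat\bw+\bw&=2K_a\sin D\cos E,& \hat\bw-\bw&=2K_a\cos D\sin E,\\
\tilde\bv+\bv&=2K_b\sin\Sigma\cos D,& \tilde\bv-\bv&=2K_b\cos\Sigma\sin D .
\end{align*}
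The product of \eqref{e2} and \eqref{e3} is \eqref{s2}, and the product of \eqref{e1} and \eqref{e3} is \eqref{d3}. Equation \eqref{d2}, multiplied by $\cos_\nu C$, follows from \eqref{e1} and \eqref{e2}. The remaining equation \eqref{d1} is \eqref{s1} multiplied by $2\cos D$, and $\cos D\neq0$ by \eqref{e1}.
\end{proof}

\subsection{Explicit form and convergence}
Although \eqref{d1}--\eqref{d3} look implicit, they can be solved in closed form.

\begin{prop}\label{p-expl}
Put
\[
Z_\pm=\cos_\nu^2(\xi-\eta)+\left(e^{\pm\kappa\eta}\bw\pm\kappa^{-1}e^{\pm\kappa\xi}\bv\right)^2 .
\]
On a regular cell, \eqref{d1}--\eqref{d3} are equivalent to
\begin{align}
e^{4\kappa C}Z_+&=Z_-,\label{x1}\\
\cos_\nu(\xi-\eta)\,\hat\bw&=\cos_\nu(A+B)\,\bw+\sin_\nu2A\;\bv,\label{x2}\\
\cos_\nu(\xi-\eta)\,\tilde\bv&=\cos_\nu(A+B)\,\bv-\nu\sin_\nu2B\;\bw,\label{x3}
\end{align}
where $A=\xi+C$, $B=\eta+C$ and $\hat{\tilde x}=\tilde x+\hat x-x+4C$.
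\end{prop}
\begin{proof}
By \eqref{sub} we may take $\nu=-1$. Equations \eqref{x2} and \eqref{x3} are $e^{-A}\mathcal E_++e^A\mathcal E_-=0$ and $e^B\mathcal E_--e^{-B}\mathcal E_+=0$. They are equivalent to $\mathcal E_\pm=0$ because $\cosh(A-B)\ne0$. Inserting them into $\mathcal E_0$ gives $2\cosh(\xi-\eta)\,\mathcal E_0=e^{2C}Z_+-e^{-2C}Z_-$.
\end{proof}

If $\nu=-1$, then $Z_\pm\ge1$. Arbitrary real data on the two half-axes therefore determine exactly one real solution on the quadrant $k,l\ge0$. If $\nu=1$, then $Z_-=\overline{Z_+}$. Small real values of $\xi,\eta,\bw,\bv$ then determine exactly one real solution on the cell with $|C|<\pi/4$, and the scheme uses this one.

Let $y=2ka$, $\tau=2lb$ and $h=\max(a,b)$. We compare
\[
P_k^l=a^{-1}(\xi_k^l,\bw_k^l),\qquad Q_k^l=b^{-1}(\eta_k^l,\bv_k^l)
\]
with the continuous fields $P=(x_y,\bw)$ and $Q=(x_\tau,\bv)$ at the midpoints of the edges. The errors are
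\[
e_k^l=\left|P_k^l-P\big((2k+1)a,2lb\big)\right|,\qquad f_k^l=\left|Q_k^l-Q\big(2ka,(2l+1)b\big)\right| .
\]

\begin{theorem}\label{th-conv}
Let $(x,\bw,\bv)$ be a $C^4$ solution of \eqref{hod} on $[0,y_0]\times[0,\tau_0]$, and let $K_0\ge0$. There are $h_0,K_1>0$ with the following property. If $h\le h_0$ and the data on the axes satisfy $x_0^0=x(0,0)$ and $e_k^0,f_0^l\le K_0h^2$, then the scheme is defined on all cells in the rectangle, and there
\[
|x_k^l-x(2ka,2lb)|\le K_1h^2,\qquad e_k^l\le K_1h^2,\qquad f_k^l\le K_1h^2 .
\]
\end{theorem}

The proof is in Appendix \ref{appA}. There is no condition on $a/b$, on the size of the solution or on the sign of $x_y$, so loops are included. If \eqref{hodint} holds, one admissible choice on the axes is $(\sin_\nu\xi,\bw)=\sin_\nu\chi_a\,P$ and $(\sin_\nu\eta,\bv)=\sin_\nu\chi_b\,Q$. By Theorem \ref{th-lax} it gives, on every edge,
\begin{align}
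I=\sin_\nu^2\chi_a,\qquad J=\sin_\nu^2\chi_b .\label{level}
\end{align}

\subsection{Conservation laws}
Consider a solution with regular cells and $I=\sin_\nu^2\chi_a$. We write the formulas for $\nu=-1$. For $\nu=1$, apply \eqref{sub} and replace $\chi_a$ by $\ii\chi_a$. Put
\begin{gather*}
\alpha=e^\xi+ze^{-\xi},\qquad \alpha'=e^\eta-ze^{-\eta},\qquad \delta(z)=(z+e^{2\chi_a})(z+e^{-2\chi_a}),\\
\mathcal N=\alpha^2+4\alpha\,\bw\cdot\Gamma+4\bw^2\Gamma^2,\qquad \mathcal M=\alpha'^2-4\alpha'\,\bv\cdot\Gamma+4\bv^2\Gamma^2 .
\end{gather*}
Here $\Gamma$ is the vector-valued power series in $z-z_0$, $z_0=-e^{-2\chi_a}$, defined by
\begin{align}
\tilde\Gamma=-\frac{2z}{\alpha}\bw+\frac{\delta(z)}{\alpha\,\mathcal N}\left(\alpha\Gamma+2\Gamma^2\bw\right).\label{ric}
\end{align}
Since $\delta(z_0)=0$, this is an explicit recursion. The $m$-th coefficient of $\Gamma_k$ is a rational function of $e^{\xi_j}$ and $\bw_j$ for $k-m-1\le j<k$. We assume that $\alpha$, $\mathcal N$ and $\mathcal M$ are nonzero at $z_0$. These are generic conditions, and they hold near the vacuum.

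\begin{theorem}\label{th-cons}
For $m\ge1$ let $T_m$ and $F_m$ be the coefficients of $(z-z_0)^m$ in $\ln\mathcal N$ and $\ln\mathcal M$. Then
\[
\hat T_m-T_m=\tilde F_m-F_m .
\]
The sums $H_m=\sum_k(T_m-T_m|_{\rm vacuum})$ are functionally independent on finitely supported perturbations of the vacuum.
\end{theorem}

The proof is in Appendix \ref{appB}.

\subsection{Reduction to the discrete vector sG and SP equations}
We take $\nu=1$ and put $\bw=\epsilon\mathbf W$, $\bv=\epsilon\mathbf V$. By Remark \ref{r-form} the dot product may have any signature.

\medskip\noindent
{\bf (I) The discrete vector sG equation.} Let $\xi=\pi/2-\epsilon\rho$ and $\eta=-\epsilon\sigma$, so that $\hat\rho-\rho=\tilde\sigma-\sigma$. As $\epsilon\to0$, \eqref{d1}--\eqref{d3} become
\begin{gather}
\hat{\mathbf W}-\mathbf W=\tilde{\mathbf V}+\mathbf V,\qquad (\hat\rho+\rho)(\tilde{\mathbf V}-\mathbf V)=(\tilde\sigma+\sigma)(\hat{\mathbf W}+\mathbf W),\label{dvsg}\\
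\hat\rho^2+\hat{\mathbf W}^2=\rho^2+\mathbf W^2.\notag
\end{gather}
For generic data, these equations say that $(\hat\rho,\hat{\mathbf W})$ and $-(\tilde\sigma,\tilde{\mathbf V})$ are the reflections of $(\rho,\mathbf W)$ and $(-\sigma,\mathbf V)$ in the line spanned by the sum of the latter two vectors. After normalization to unit length, this is the Yang--Baxter map of the vector sG equation \cite[Eq.~(8)]{MPW2}. For $n=1$, $\mathbf W=a^{-1}\sin\frac{\tilde u-u}2$ and $\mathbf V=b\sin\frac{\hat u+u}2$, the first equation in \eqref{dvsg} gives Hirota's equation $\sin E=ab\sin\Sigma$ \cite{Hirota}.

\medskip\noindent
{\bf (II) A discrete multi-component SP equation.} Let $x=\epsilon(X+2l/b)-\pi l$. The limit of \eqref{d2} is $\tilde{\mathbf V}-\mathbf V=\hat{\mathbf W}+\mathbf W$, which is solved by $\mathbf W=(\tilde\bu-\bu)/2$ and $\mathbf V=(\hat\bu+\bu)/2$. Put $Y=\hat{\tilde X}-\tilde X+\hat X-X+4/b$. The limits of \eqref{d1} and \eqref{d3} are
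\begin{align*}
Y\,(\hat{\tilde\bu}-\tilde\bu-\hat\bu+\bu)&=(\hat{\tilde X}+\tilde X-\hat X-X)\,(\hat{\tilde\bu}+\tilde\bu+\hat\bu+\bu),\\
Y\,(\hat{\tilde X}-\tilde X-\hat X+X)&=(\hat{\tilde\bu}+\tilde\bu-\hat\bu-\bu)\cdot(\hat{\tilde\bu}+\tilde\bu+\hat\bu+\bu).
\end{align*}
This discretizes \eqref{msp} with $\nu=1$, and reversing the sign of the dot product gives $\nu=-1$. For $n=1$ these are the discrete SP equations of \cite{FMO1,SFY}. We have not determined how this limit is related to the scheme of \cite{Hori}.

\section{The semi-discrete vector gsG equation}\label{sec4}
Replace $\bv$ by $b\bv$ in \eqref{d1}--\eqref{d3}, put $\tau=2lb$, divide by $b$ and let $b\to0$. With $\beta=-\nu x_\tau$ the result is
\begin{align}
2\bw_\tau&=\sin_\nu\xi\;(\tilde\bv+\bv),\label{sd1}\\
\cos_\nu\xi\;(\tilde\bv-\bv)&=(\tilde\beta+\beta)\,\bw,\label{sd2}\\
\cos_\nu\xi\;(\tilde\beta-\beta)&=-\bw\cdot(\tilde\bv+\bv).\label{sd3}
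\end{align}

\begin{theorem}\label{th-semi}
Let $\beta=-\nu x_\tau$ and $\cos_\nu\xi\ne0$. Then \eqref{sd1}--\eqref{sd3} are equivalent to $L_\tau=\tilde VL-LV$ for all $\lambda\ne0$, with $L$ from \eqref{L} and $V$ from \eqref{UV}.
\end{theorem}
\begin{proof}
By \eqref{sub}, under which $\beta\mapsto\beta/\kappa$, we may take $\nu=-1$. The diagonal and off-diagonal entries of $2\lambda(L_\tau-\tilde VL+LV)$ are
\begin{gather*}
\pm(\lambda^2-1)\big[\cosh\xi\,(\tilde\beta-\beta)+\tilde\bv\bw+\bw\bv\big],\\
(\lambda\pm1)\Big\{\lambda\big[2\bw_\tau-\sinh\xi\,(\tilde\bv+\bv)\big]\pm\big[\cosh\xi\,(\tilde\bv-\bv)-(\tilde\beta+\beta)\bw\big]\Big\}.
\end{gather*}
The latter vanish for all $\lambda$ exactly when \eqref{sd1} and \eqref{sd2} hold. In that case $\tilde\bv-\bv$ commutes with $\bw$, so $\tilde\bv\bw+\bw\bv=\bw\cdot(\tilde\bv+\bv)$. The diagonal entries then give \eqref{sd3}.
\end{proof}

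For $n=1$, take $(\beta,\bv)=(\cos u,\sin u)$ and $\bw=K_a\sin\frac{\tilde u-u}2$, and impose the first relation in \eqref{edge}. Then \eqref{sd2} and \eqref{sd3} are identities. What remains is
\[
(\tilde u-u)_\tau=\Delta\sin\frac{\tilde u+u}2,\qquad x_\tau=-\nu\cos u,
\]
where $\Delta=2\sin_\nu\xi/K_a$ satisfies $\Delta^2=4a^2+4\nu\sin^2\frac{\tilde u-u}2$. Thus Theorem \ref{th-semi} supplies Lax pairs for the semi-discrete equations of \cite[Section 4.1]{SFY}.

\section{$N$-soliton solutions}\label{sec5}
\subsection{The determinant formula}
Choose distinct numbers $p_1,\dots,p_N\notin\{1/a,b,\kappa\}$ with $\operatorname{Re}p_j>0$, and vectors $\bd_1,\dots,\bd_N\in\mathbb C^n$. We require only that the data be closed under conjugation: for each $j$ there is a $j'$ with $p_{j'}=\bar p_j$ and $\bd_{j'}=\bar\bd_j$. Real data give kinks or loops, and conjugate pairs give breathers. Put
\begin{align}
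s_j=\gamma_j\left(\frac{1+ap_j}{1-ap_j}\right)^k\left(\frac{p_j+b}{p_j-b}\right)^l,\qquad r_j=\frac{\bd_j^2}{s_j},\label{sj}
\end{align}
where $\gamma_j=1$ if $\nu=-1$, and $\gamma_j=(1-\ii p_j)/\sqrt{1+p_j^2}$ with the principal root if $\nu=1$. Let $G$ be the $N\times N$ matrix
\begin{align}
G_{ij}=\frac{r_ir_j+s_is_j+2\bd_i\cdot\bd_j}{p_i+p_j}-\frac{r_is_j+s_ir_j-2\bd_i\cdot\bd_j}{p_i-p_j},\label{G}
\end{align}
with the second term omitted for $i=j$. Bordering $G$ by one column and one row, define
\begin{align}
\psi(\zeta)=\frac1{|G|}\begin{vmatrix}G&r_i+s_i\\ \frac{s_j}{\zeta+p_j}-\frac{r_j}{\zeta-p_j}&1\end{vmatrix},\qquad
\mm(\zeta)=\frac1{|G|}\begin{vmatrix}G&r_i+s_i\\ \frac{2\zeta\,\bd_j}{p_j^2-\zeta^2}&0\end{vmatrix}.\label{psim}
\end{align}
The second formula is read componentwise.

\begin{theorem}\label{th-sol}
For $\nu=\pm1$ and all such data, $|G|\neq0$ at every lattice site. With $\mm=\mm(\kappa)$, the formulas
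\begin{gather}
x=2k\chi_a-2\nu l\chi_b+\frac1\kappa\ln\Big(\psi(\kappa)\prod_{j=1}^N\frac{\kappa+p_j}{\kappa-p_j}\Big),\label{solx}\\
\bw=\frac12\left(e^{\kappa\xi}\mm-e^{-\kappa\xi}\tilde\mm\right),\qquad
\bv=\frac\kappa2\left(e^{-\kappa\eta}\hat\mm-e^{\kappa\eta}\mm\right)\label{solw}
\end{gather}
define a real solution of \eqref{d1}--\eqref{d3} and \eqref{level} on all of $\mathbb Z^2$. The logarithm is continued from the value $0$ along the family of data $(p_j,\mu\bd_j)$, $0\le\mu\le1$.
\end{theorem}

\subsection{Proof of Theorem \ref{th-sol}}
For the moment regard $s=(s_j)\in(\mathbb C\setminus\{0\})^N$ as a free variable, with $r_j=\bd_j^2/s_j$. On $\mathbb C\times\mathbb C\times\mathbb C^n$ introduce a bilinear form and an isometry,
\[
\big[(f,g,\mathbf h),(f',g',\mathbf h')\big]=\tfrac12(fg'+gf')-\mathbf h\cdot\mathbf h',\qquad \iota(f,g,\mathbf h)=(g,f,-\mathbf h).
\]
The vectors $\bn_j=(r_j,s_j,\bd_j)$ are nonzero and null. Let $\mathcal A(s)$ be the linear space of rational vector functions $\Pi(\zeta)$ such that $\Pi(-\zeta)=\iota\Pi(\zeta)$ and, near each $p_j$,
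\[
\Pi=\frac{\phi_j\bn_j}{\zeta-p_j}+\Pi_j+O(\zeta-p_j),\qquad \phi_j\in\mathbb C,\quad [\Pi_j,\bn_j]=0 .
\]
We use four elementary facts.

(a) If $\Pi,\Pi'\in\mathcal A(s)$, then $[\Pi,\Pi']$ is even and has no pole at $\pm p_j$. This is seen by multiplying the expansions.

(b) The elements of $\mathcal A(s)$ whose only poles on the Riemann sphere are among the $\pm p_j$ are exactly the functions
\begin{align}
\Pi=\phi_0(1,1,0)+\sum_j\phi_j\Big(\frac{\bn_j}{\zeta-p_j}-\frac{\iota\bn_j}{\zeta+p_j}\Big),\qquad \sum_jG_{ij}\phi_j=(r_i+s_i)\phi_0.\label{pf}
\end{align}
Indeed, the linear system is the condition $2[\Pi_i,\bn_i]=0$. If $|G|\ne0$, we denote the element with $\phi_0=1$ by $\Pi(s)$. By Cramer's rule, $\Pi(s)=(\psi(\zeta),\psi(-\zeta),\mm(\zeta))$.

(c) Let $R$ be rational, finite and nonzero at the $p_j$, with $R(\zeta)R(-\zeta)=1$. Put $Rs=(R(p_j)s_j)$ and $\mathcal D_R=\operatorname{diag}(R,R^{-1},1,\dots,1)$. Then $\mathcal D_R\mathcal A(Rs)\subset\mathcal A(s)$. The symmetry and the direction of the residues are immediate. The derivative of $\mathcal D_R$ adds to $\Pi_j$ only a multiple of $(r_j,-s_j,0)$, which is orthogonal to $\bn_j$.

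(d) An even rational function that vanishes at $0$ and $\infty$, and has at most one pair $\pm\zeta_0$ of simple poles and no other pole, is zero. As a function of $\zeta^2$ it has two zeros and at most one pole.

We apply (c) to the functions
\begin{align}
R(\zeta)=\varsigma\,\frac{\zeta_0+\zeta}{\zeta_0-\zeta},\qquad (\varsigma,\zeta_0)=(1,1/a),\quad(-1,b),\quad(1,-\kappa).\label{R}
\end{align}
The first two produce the shifts of $k$ and $l$ in \eqref{sj}. The third is denoted by $R_\sharp$, and we write $s^\sharp=R_\sharp s$.

\begin{lemma}\label{l-reg}
For $s$ given by \eqref{sj}, the matrices $G(s)$ and $G(s^\sharp)$ are invertible.
\end{lemma}
\begin{proof}
Let $R_*=1$ if $\nu=-1$ and $R_*=R_\sharp$ if $\nu=1$. The choice of $\gamma_j$ gives
\begin{align}
\overline{s_{j'}}=R_*(p_j)s_j .\label{real}
\end{align}
Hence $\Pi^*(\zeta)=\overline{\Pi(\bar\zeta)}$ belongs to $\mathcal A(R_*s)$ whenever $\Pi\in\mathcal A(s)$.

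Suppose that $G\phi=0$, and let $\Pi=(f(\zeta),f(-\zeta),\mathbf h(\zeta))$ be the function \eqref{pf} with $\phi_0=0$. By (a), $[\Pi,\Pi]$ has no poles, and it vanishes at infinity. So it is zero. Since $\mathbf h$ is odd, evaluation at $\zeta=0$ gives $\Pi(0)=0$. Facts (a), (c) and (d) now show that $[\Pi,\mathcal D_{R_*}\Pi^*]=0$. On the imaginary axis this reads
\[
\frac{|f(\zeta)|^2}{2R_*(\zeta)}+\frac{R_*(\zeta)\,|f(-\zeta)|^2}2+\mathbf h(\zeta)\cdot\overline{\mathbf h(\zeta)}=0 .
\]
For $\zeta=\ii t$ with $|t|<1$, the factor $R_*$ equals $1$ or $(1-t)/(1+t)$, and is positive. Thus $\Pi$ vanishes on a segment, and so $\phi=0$.

If $\nu=-1$, then $s^\sharp$ also satisfies \eqref{real}, and the same argument applies. If $\nu=1$, then $G_{ij}(s^\sharp)=\overline{G_{i'j'}(s)}$.
\end{proof}

\begin{lemma}\label{l-id}
Let $R$ be one of the functions \eqref{R}. Whenever the matrices $G$ involved are invertible,
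\begin{gather}
[\Pi(s),\Pi(s)]=1,\qquad [\Pi(s),\mathcal D_R\Pi(Rs)]=\tfrac12(R+R^{-1}),\label{id1}\\
\psi(-\zeta_0;s)\,\psi(\zeta_0;Rs)=1.\label{id2}
\end{gather}
If moreover $R\ne R_\sharp$ and $\Omega=\psi(\kappa;s)/\big(R(\kappa)\psi(\kappa;Rs)\big)$, then
\begin{align}
\mm(\zeta;Rs^\sharp)-\Omega\,\mm(\zeta;s^\sharp)=\varsigma\big(\mm(\zeta;s)-\Omega\,\mm(\zeta;Rs)\big).\label{id3}
\end{align}
\end{lemma}
\begin{proof}
The first identity follows from (a) and Liouville's theorem. It gives $\psi(0;s)^2=1$. The set of $s$ with $|G|\neq0$ is connected, being the complement of a complex hypersurface. Hence the value of $\Pi(s)$ at $\zeta=0$ is one of the vectors $\pm(1,1,0)$, the same for all $s$.

Since $R(0)=\varsigma$ and $R(\infty)=-\varsigma$, the two sides of the second identity agree at $0$ and $\infty$. By (a), (c) and (d) they are equal. Comparing their residues at $\zeta_0$ gives \eqref{id2}.

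For $R_\sharp$, identity \eqref{id2} reads $\psi(\kappa;s)\psi(-\kappa;s^\sharp)=1$, and likewise with $Rs$ in place of $s$. In particular $\Omega$ is defined. Consider
\[
\mathcal R=\mathcal D_{R_\sharp}\big(\mathcal D_R\Pi(Rs^\sharp)-\Omega\,\Pi(s^\sharp)\big)-\varsigma\big(\Pi(s)-\Omega\,\mathcal D_R\Pi(Rs)\big)\in\mathcal A(s).
\]
It vanishes at $0$ and at $\infty$. Apart from $\pm p_j$, its first component can have only simple poles at $-\kappa$ and $\zeta_0$. Its second component is the reflection of the first, and its third has no further poles. The residue of the first component at $-\kappa$ is a multiple of
\[
R(-\kappa)\psi(-\kappa;Rs^\sharp)-\Omega\,\psi(-\kappa;s^\sharp)=\frac1{R(\kappa)\psi(\kappa;Rs)}-\frac{\Omega}{\psi(\kappa;s)}=0 .
\]
Therefore $[\mathcal R,\Pi(s)]=0$ by (a) and (d). Since $\psi(-\zeta_0;s)\neq0$ by \eqref{id2}, the residue of the first component at $\zeta_0$ vanishes too. Now (b), with $\phi_0=0$, gives $\mathcal R=0$. The third component of this equation is \eqref{id3}.
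\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sol}]
Both lemmas apply to the data $(p_j,\mu\bd_j)$ for every real $\mu$. Hence $\psi(\kappa)$ and $\mm$ are analytic in $\mu$, and $\psi(\kappa)\ne0$ by \eqref{id2}. At $\mu=0$ we have $\mm=0$, the poles of $\psi$ are among the $-p_j$, and the linear system in \eqref{pf} says that $\psi(p_j)=0$. So $\psi=\prod_j(\zeta-p_j)/(\zeta+p_j)$ at $\mu=0$. Thus \eqref{solx} is well defined, and $\mu=0$ gives the vacuum.

\emph{Equations \eqref{d1} and \eqref{d2}.} For the shift of $k$ we have $R(\kappa)=e^{2\kappa\chi_a}$ and $\Omega=e^{-2\kappa\xi}$. For the shift of $l$ we have $R(\kappa)=e^{-2\nu\kappa\chi_b}$ and $\Omega=e^{-2\kappa\eta}$. Put $\mm_\sharp=\mm(\kappa;s^\sharp)$. Identity \eqref{id3} gives a second form of \eqref{solw},
\begin{align}
\bw=\frac12\left(e^{\kappa\xi}\tilde\mm_\sharp-e^{-\kappa\xi}\mm_\sharp\right),\qquad
\bv=\frac\kappa2\left(e^{\kappa\eta}\hat\mm_\sharp-e^{-\kappa\eta}\mm_\sharp\right).\label{dual}
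\end{align}
By \eqref{dual}, the increments of $e^{\kappa x}\mm_\sharp$ in $k$ and $l$ are
\[
2e^{\kappa(x+\tilde x)/2}\,\bw,\qquad 2e^{\kappa(x+\hat x)/2}\,\bv/\kappa .
\]
By \eqref{solw}, the increments of $e^{-\kappa x}\mm$ are
\[
-2e^{-\kappa(x+\tilde x)/2}\,\bw,\qquad 2e^{-\kappa(x+\hat x)/2}\,\bv/\kappa .
\]
The increments of a function sum to zero around a cell. In the variables \eqref{sub}, these two conditions are $\mathcal E_+=0$ and $\mathcal E_-=0$, with $\mathcal E_\pm$ from \eqref{E}. This proves \eqref{d1} and \eqref{d2}.

\emph{The first integrals.} Evaluate the second identity in \eqref{id1} at $\zeta=\kappa$, and eliminate $\psi(-\kappa)$ by the first, which reads $\psi(\kappa)\psi(-\kappa)=1+\mm^2$. For the two shifts this gives
\[
\cosh2\kappa\xi+2\bw^2=\cosh2\kappa\chi_a,\qquad \cosh2\kappa\eta+2\bv^2/\kappa^2=\cosh2\kappa\chi_b ,
\]
which is \eqref{level}.

\emph{Equation \eqref{d3}.} By \eqref{IE} we now have $\sin_\nu A\;\mathcal E=0$ on each cell. Both factors are analytic in $\mu\in\mathbb R$, and $\sin_\nu A=\sin_\nu\chi_a\neq0$ at $\mu=0$. Hence $\mathcal E=0$ for all $\mu$.

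\emph{Reality.} By \eqref{real} and (b), $\Pi(s)^*=\Pi(R_*s)$. If $\nu=-1$, then $\psi(1)$ and $\mm$ are real. The argument of the logarithm in \eqref{solx} is real, nonzero and equal to $1$ at $\mu=0$, so it is positive.

If $\nu=1$, then $\overline{\psi(\ii;s)}=\psi(-\ii;s^\sharp)=1/\psi(\ii;s)$. The product in \eqref{solx} also has modulus one, so $x$ is real. Moreover $\bar\mm=-\mm_\sharp$, because $\mm(\zeta)$ is odd. The complex conjugates of the expressions \eqref{solw} are therefore the expressions \eqref{dual}. So $\bw$ and $\bv$ are real.
\end{proof}

\subsection{The semi-discrete and continuous solutions}
The proof is unchanged if $s_j$ is multiplied by $e^{p_jy+\tau/p_j}$ with real $y$ and $\tau$, since \eqref{real} is preserved. The functions \eqref{psim} are analytic in $s$ where $|G|\ne0$. We may therefore let $b\to0$ in the equations on the cells with $l=0$, scaled as in Section \ref{sec4}. We may then replace $\bw$ by $a\bw$, divide by $a$ and let $a\to0$ at $k=0$. This proves the following result.

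\begin{theorem}\label{th-sol2}
(i) Replace the last factor of $s_j$ by $e^{\tau/p_j}$, and $2l\chi_b$ by $\tau$ in \eqref{solx}. Keep the formula for $\bw$ and put
\[
\bv=\kappa(\mm_\tau-\kappa x_\tau\mm).
\]
The result is a real solution of \eqref{sd1}--\eqref{sd3} for all $(k,\tau)$, with $\beta^2+\bv^2=1$.

(ii) In addition, replace the $k$-dependent factor of $s_j$ by $e^{p_jy}$ and $2k\chi_a$ by $y$, and put $\bw=\kappa x_y\mm-\mm_y$. The result is a real analytic solution of \eqref{hod}--\eqref{hodint} on $\mathbb R^2$. With $t=\tau$ it is a parametric $N$-soliton solution of the vector gsG equation.
\end{theorem}

For $\nu=1$ we have $x_y^2=1+\bw^2$, so $x_y\ge1$ by continuity in $\mu$. In that case every solution in (ii) is smooth and single-valued on the whole $(x,t)$-plane.

\subsection{One- and two-soliton solutions}
For $N=1$, write $p_1=p$ and $\bd_1=\bd\ne0$. Then $G=(r_1+s_1)^2/2p$ and
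\[
\psi(\zeta)=\frac{s_1(\zeta-p)^2+r_1(\zeta+p)^2}{(r_1+s_1)(\zeta^2-p^2)},\qquad
\mm(\zeta)=\frac{4p\zeta\,\bd}{(r_1+s_1)(\zeta^2-p^2)} .
\]
This is a scalar soliton polarized along $\bd$. For example, in the continuous case with $\nu=1$, put $\theta=py+\tau/p-\ln|\bd|$. Then $\bv=-(\bd/|\bd|)\sin u$, where
\[
u=\pi-2\arctan\big(\sqrt{1+p^2}\,\sinh\theta\big),\qquad x=y-\tau+2\arctan(p\tanh\theta)+\text{const}.
\]
This is the kink of \cite{Mat,SFY}.

For $n\ge2$ there are solutions with no scalar counterpart. Take $N=2$, $p_2=\bar p_1$ and $\bd_2=\bar\bd_1\ne0$ with $\bd_1^2=0$. Then $r_1=r_2=0$. With $F=(p_1-p_2)^2s_1s_2-8p_1p_2\,\bd_1\cdot\bd_2$ we obtain
\begin{align*}
\psi(\zeta)&=1-\frac{2\zeta(p_1+p_2)(p_1-p_2)^2s_1s_2}{F\,(\zeta+p_1)(\zeta+p_2)},\\
\mm(\zeta)&=\frac{4\zeta(p_1^2-p_2^2)}{F}\left(\frac{p_1s_2\,\bd_1}{\zeta^2-p_1^2}-\frac{p_2s_1\,\bd_2}{\zeta^2-p_2^2}\right).
\end{align*}
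This is a circularly polarized pulse. Its envelope depends only on $s_1s_2$, while the ratio $s_1/s_2$ rotates the field in the plane spanned by $\operatorname{Re}\bd_1$ and $\operatorname{Im}\bd_1$.

\section{Conclusion}\label{sec6}
We have extended the gsG equation, and its fully discrete and semi-discrete analogues from \cite{SFY}, to any number of components. Each of the three systems has a Lax pair and pole-free $N$-soliton solutions for both signs of $\nu$. The fully discrete system is explicit, converges with second order and has infinitely many conservation laws.

The convergence theorem concerns characteristic data on bounded rectangles, and its constant grows with the rectangle. It remains open whether the conservation laws yield better long-time bounds. Inverse scattering and finite-gap theory for the pair \eqref{L}--\eqref{M} also remain to be developed.

\appendix
\section{Proof of Theorem \ref{th-conv}}\label{appA}
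System \eqref{hod} has the form $P_\tau=\mathcal F(P,Q)$, $Q_y=\mathcal G(P,Q)$, with the bilinear maps
\[
\mathcal F=(\nu\,\bw\cdot\bv,\;x_y\bv),\qquad \mathcal G=(\nu\,\bw\cdot\bv,\;-\nu x_\tau\bw).
\]
The implied constants below depend only on the smooth solution, and $h$ is small.

Suppose that $e,f\le1$ on the lower and left edges of a cell. Then $\xi,\bw=O(a)$ and $\eta,\bv=O(b)$. Consequently $Z_\pm=1+O(h^2)$ and $Z_+-Z_-=O(ab)$. By Proposition \ref{p-expl} the step is defined, with $C=O(ab)$, $A=O(a)$, $B=O(b)$ and $\hat P,\tilde Q=O(1)$. Expanding $\cos_\nu$ and $\sin_\nu$ in \eqref{d1}--\eqref{d3} gives
\begin{align*}
\frac{\hat P-P}{2b}&=\mathcal F\Big(\frac{\hat P+P}2,\frac{\tilde Q+Q}2\Big)+O(h^2),\\
\frac{\tilde Q-Q}{2a}&=\mathcal G\Big(\frac{\hat P+P}2,\frac{\tilde Q+Q}2\Big)+O(h^2).
\end{align*}
By Taylor's formula at the centre of the cell, the midpoint values of the smooth solution satisfy the same relations. Subtracting, we obtain a constant $K$ such that
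\[
\hat e\le e+Kb\,(e+f+\hat e+\tilde f+h^2),\qquad \tilde f\le f+Ka\,(e+f+\hat e+\tilde f+h^2).
\]
If $Kh\le1/4$, the sum of these inequalities gives $\hat e+\tilde f\le3(e+f)+h^2$. Hence
\begin{align}
\hat e\le e+4Kb\,(e+f+h^2),\qquad \tilde f\le f+4Ka\,(e+f+h^2).\label{gr}
\end{align}

Put $\Theta_k^l=(K_0+1)h^2(1+12Ka)^k(1+12Kb)^l$. In the rectangle,
\[
h^2\le\Theta_k^l\le(K_0+1)h^2e^{6K(y_0+\tau_0)},
\]
and the upper bound is at most $1$ for small $h$. On the axes the errors are at most $\Theta$. If $e_k^l,f_k^l\le\Theta_k^l$, then \eqref{gr} applies and gives $e_k^{l+1}\le\Theta_k^{l+1}$ and $f_{k+1}^l\le\Theta_{k+1}^l$. Induction on $k+l$ proves that the scheme is defined and gives the bounds on $e$ and $f$.

Finally, $\tilde x-x$ and $\hat x-x$ are the first components of $2aP_k^l$ and $2bQ_k^l$. By the midpoint rule they differ from the exact increments by $O(ah^2)$ and $O(bh^2)$. Summation along a monotone lattice path gives the bound on $x$. \qed

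\section{Proof of Theorem \ref{th-cons}}\label{appB}
We use the matrices \eqref{LMz}. The condition $I=\sinh^2\chi_a$ means that $\alpha(e^{-\xi}+ze^\xi)+4z\bw^2=\delta(z)$. For any Clifford-valued power series $\Gamma$ with $\Lambda=\alpha+2\bw\Gamma$ invertible, it follows that
\begin{align}
L\binom1\Gamma=\binom1{\tilde\Gamma}\Lambda\quad\Longleftrightarrow\quad\tilde\Gamma=-\frac{2z}\alpha\bw+\frac{\delta(z)}\alpha\,\Gamma\Lambda^{-1}.\label{ric2}
\end{align}
Since $\delta(z_0)=0$, this equation has at most one such solution on each row $l=\text{const}$. For vector-valued $\Gamma$ we have $\Lambda^{-1}=(\alpha+2\Gamma\bw)/\mathcal N$. So the solution is the series defined by \eqref{ric}.

The element $\Lambda'=\alpha'-2\bv\Gamma$ is invertible because $\mathcal M$ is. Define $\Gamma'$ by $M\binom1\Gamma=\binom1{\Gamma'}\Lambda'$. From $\hat LM=\tilde ML$ we get
\[
\hat L\binom1{\Gamma'}\Lambda'=\binom1{\tilde\Gamma'}\tilde\Lambda'\Lambda .
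\]
Thus $\Gamma'$ solves \eqref{ric2} on row $l+1$. By uniqueness $\Gamma'=\hat\Gamma$, and so $\hat\Lambda\Lambda'=\tilde\Lambda'\Lambda$. Multiply each side on the right by its image under the anti-automorphism of the Clifford algebra that fixes vectors. The result is
\[
\hat{\mathcal N}\mathcal M=\tilde{\mathcal M}\mathcal N .
\]
Taking logarithms gives the conservation laws.

It remains to prove independence. Near the vacuum, the condition on $I$ determines $\xi=\chi_a+O(|\bw|^2)$, so the $\bw_k$ are free coordinates on a row. Let $\alpha_0=e^{\chi_a}+ze^{-\chi_a}$, which is nonzero at $z_0$. Linearizing \eqref{ric} and inserting the result into $\mathcal N$ gives
\[
\ln\mathcal N_k=2\ln\alpha_k-\frac{8z}{\alpha_0^2}\sum_{j\ge0}\Big(\frac{\delta(z)}{\alpha_0^2}\Big)^j\,\bw_k\cdot\bw_{k-1-j}+O(|\bw|^4).
\]
The zero of $\delta$ at $z_0$ is simple. Hence the quadratic part of $H_m$ is a linear combination of the sums $\sum_k\bw_k\cdot\bw_{k-j}$, $0\le j\le m+1$, and the coefficient with $j=m+1$ is nonzero.

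Take $\bw_0=\epsilon\mathbf e$ with a unit vector $\mathbf e$, and $\bw_k=0$ for $k\neq0$. For any $m_0$, consider the matrix of derivatives of $H_1,\dots,H_{m_0}$ with respect to the $\mathbf e$-components of $\bw_2,\dots,\bw_{m_0+1}$. It equals $\epsilon$ times an invertible triangular matrix, plus $O(\epsilon^3)$. It is therefore invertible for small $\epsilon\neq0$. \qed

\end{document}
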